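\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,latexsym}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{defi}{Definition}
\newtheorem{cor}{Corollary}
\newcommand{\mcl}{\mathcal}
\newcommand{\Ga}{\Gamma}
\newcommand{\zed}{\mathbf{Z}}
\newcommand{\rat}{\mathbf{Q}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\del}{\partial}
\newcommand{\Tn}[1]{\mcl{T}\langle #1\rangle}
\newcommand{\Tbar}{\overline{\mcl{T}}}
\newcommand{\Mn}{M^{\mathrm{node}}}
\newcommand{\Me}{M^{\mathrm{edge}}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Der}{\operatorname{Der}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\Tot}{\operatorname{Tot}}
\newcommand{\St}{\operatorname{St}}
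\newcommand{\sk}{\operatorname{sk}}
\newcommand{\im}{\operatorname{im}}

\begin{document}

\title{A short proof of the $E_\infty$ obstruction theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We give an elementary proof of Robinson's theorem that the $E_\infty$ structures on a
simplicial operad $\mcl{C}$ are controlled by the stable cohomotopy of the $\Ga$-module
$\pi_*\mcl{C}$. The space of structures is the totalization of a cosimplicial space, and
the $E_2$ term is identified by comparing the nodes of a tree with its edges. The proof
needs no Lie representations, no special complex for $\Ga$-homology and no calculation of
a differential. It also supplies a necessary correction in the lowest filtrations.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

This paper gives a new proof of the main results of Robinson \cite[Theorems 4 and 5]{rob},
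which extend his earlier theory for ring spectra \cite{rob:inv}. They provide a fringed
spectral sequence and an obstruction theory for the space of maps from an $E_\infty$
operad to an operad $\mcl{C}$ with a homotopy commutative and associative product~$\mu$.
The original proof expresses the $E_1$ term through the Lie representations, matches $d_1$
with the differential of a reduced Robinson--Whitehouse complex
\cite{rob-whi2,pir-richt}, and shows that this complex computes stable cohomotopy. We
filter by simplicial skeleta instead, so that the $E_2$ term is automatically the
cohomology of a complex of derivations. Two facts identify it. The nodes of a tree index a
basis for the linear relations among its edges (Proposition~\ref{prop:res}), and the union
of subsets is an idempotent operation (Proposition~\ref{prop:theta}).

The cosimplicial machinery is that of Bousfield and Kan \cite{bous-kan,bous}. A spectral
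sequence for maps of operads, beginning with Quillen cohomology, is in Rezk's thesis
\cite{rezk}, which also relates that cohomology to Hochschild cohomology. The closest work
is that of Hoang \cite{hoang}, who uses tangent categories to identify the Quillen
cohomology of the unital $E_\infty$ operad with stable cohomotopy, and points out the
connection with Robinson's theorem; a differential graded version is due to Harpaz and
Hoang \cite{har-hoa}. Proposition~\ref{prop:res} is an elementary non-unital counterpart
of their calculation, in the manner of Fox's free differential calculus.
Proposition~\ref{prop:theta} combines a vanishing lemma of Pirashvili with the argument
used by Beilinson and Drinfeld \cite[3.4.1]{bei-dri} to contract the space of finite
subsets of a connected space. No result of \cite{rob,rob:inv,rezk,hoang,har-hoa} is
assumed.

The main results are Theorem~\ref{thm:e2} in \S\ref{sec:e2} and Theorem~\ref{thm:obst} in
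\S\ref{sec:fringe}. We prove them for every cell filtration of an $E_\infty$ operad, which
includes the filtration by stages described in \cite{rob}. The statements differ from the
printed ones in two respects. The formula $E_2^{p,q}\approx\pi^{p-1}\pi_{q-2}\,\mcl{C}$ is
asserted for $p\ge4$, and the remaining columns are determined separately. In the
uniqueness statement, a homotopy may move $\mu$ round a loop. The example in
\S\ref{sec:example} shows that the unrestricted formula, and uniqueness with $\mu$ held
fixed, are false.

\section{Operads}

Spaces are simplicial sets. As in \cite{rob}, an operad $\mcl{C}$ consists of spaces
$\mcl{C}_S$, contravariant in bijections of finite sets $S$, and of natural associative
compositions
$$\circ_s\colon\mcl{C}_S\times\mcl{C}_T\lra\mcl{C}_{S\sqcup_sT}\,,\qquad
S\sqcup_sT=(S\setminus\{s\})\sqcup T\,.$$
No unit is required. We write $\mcl{C}_k$ when $S=\{1,\dots,k\}$, and call $\mcl{C}$ a
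\emph{Kan operad} if all its spaces are Kan complexes.

\subsection{The tree operad}

Let $|S|\ge2$. An \emph{$S$-tree} is a family of subsets $A\subset S$ with $1<|A|<|S|$, any
two of which are nested or disjoint. Its \emph{edges} are these subsets, the \emph{root}
$S$ and the \emph{twigs} $\{s\}$. Each edge which is not a twig is the output of one
\emph{node}, whose inputs are the maximal edges properly contained in it.

Let $\mcl{P}_S$ be the nerve of the set of $S$-trees ordered by inclusion. Its realization
is the space of trees with internal edges of length at most~$1$, and grafting makes
$\mcl{P}$ an operad. Let $\mcl{Q}$ be the Barratt--Eccles operad: an $n$-simplex of
$\mcl{Q}_S$ is a list of $n+1$ total orders on $S$, and composition is substitution of
orders. The \emph{tree operad} of \cite{rob-whi2} is $\mcl{T}=\mcl{P}\times\mcl{Q}$, with
$\mcl{T}_S$ empty for $|S|\le1$. For $|S|\ge2$ both factors are contractible, and the
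permutations of $S$ act freely on the second. Fix a vertex $\sigma$ of $\mcl{T}_2$, and
write $\Tn{n}$ for the operad of sets formed by the $n$-simplices of $\mcl{T}$.

\begin{lemma}\label{lem:free}
Each $\Tn{n}$ is a free operad, and degeneracy operators take generators to generators.
\end{lemma}

{\it Proof.} An $n$-simplex consists of trees $x_0\subset\dots\subset x_n$ and $n+1$
orders. Call $A$ a \emph{cut} if it belongs to $x_0$ and is an interval in every one of the
orders. The simplex is a composite $u\circ v$ with $v\in\mcl{T}_A$ exactly when $A$ is a
cut. In that case $u$ and $v$ are unique, and their cuts correspond to the remaining cuts
of the simplex. So $\Tn{n}$ is free on the simplices without cuts. A degeneracy operator
does not change the set of cuts. $\Box$
\medskip

From now on the nodes and edges of a simplex are those of its tree of cuts. Each node is
labelled by a generator. Every generator is uniquely a degeneracy of a non-degenerate
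generator, whose dimension we call its \emph{depth}. We choose one non-degenerate generator
from each orbit of the symmetric groups, including $\sigma$, and call these and their
degeneracies \emph{basic}. A map out of $\Tn{n}$ is then an arbitrary choice of images for
the basic generators of dimension~$n$.

\subsection{Cell filtrations}\label{sec:cell}

\begin{defi}
Let $\mcl{U}$ be an operad with $\mcl{U}_S$ empty for $|S|\le1$ and contractible otherwise.
A \emph{cell filtration} is a sequence of suboperads
$\mcl{U}^{(1)}\subset\mcl{U}^{(2)}\subset\cdots$ with union $\mcl{U}$, such that
\begin{enumerate}
\item $\mcl{U}^{(1)}$ is free on a vertex $\sigma\in\mcl{U}_2$;
\item $\mcl{U}^{(n)}$ arises from $\mcl{U}^{(n-1)}$ by freely attaching pairs
$\Sigma_k\times(D,\del D)$ in arities $k\ge2$, where $D$ is contractible and $\del D$ is
homotopy equivalent to a wedge of $(n-3)$-spheres (empty if $n=2$).
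\end{enumerate}
\end{defi}

Let $\sk_m\mcl{T}$ be the suboperad generated by the simplices of dimension at most~$m$. By
Lemma~\ref{lem:free} it arises from $\sk_{m-1}\mcl{T}$ by attaching one pair
$\Sigma_k\times(\Delta^m,\del\Delta^m)$ for each non-degenerate basic generator of
dimension~$m$. Thus $\mcl{T}^{(n)}=\sk_{n-2}\mcl{T}$, for $n\ge2$, defines a cell
filtration. We shall calculate with this one, and pass to any other by the following form
of cellular approximation. Whenever it is used we replace operads by their realizations.
This does not affect the homotopy types of the mapping spaces in question, whose sources
are built by free attachments.

\begin{lemma}\label{lem:compare}
If $\mcl{U}$ has a cell filtration, there are filtration-preserving operad maps
$f\colon\mcl{T}\to\mcl{U}$ and $g\colon\mcl{U}\to\mcl{T}$, and homotopies through operad
maps from $fg$ and $gf$ to the identities which raise filtration by at most one. All these
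maps preserve $\sigma$.
\end{lemma}

{\it Proof.} The space $\mcl{U}_S$ is built from $\mcl{U}^{(n)}_S$ by attaching products of
pairs $(D,\del D)$, indexed by the nodes of trees. Each product has a factor introduced
after the $n$th step, and so is an $(n-2)$-connected pair. Hence $\mcl{U}^{(n)}_S$ is
$(n-3)$-connected for $n\ge2$ and $|S|\ge2$. The same holds for $\mcl{T}$.

A pair attached at the $n$th step is equivalent, relative to $\del D$, to one whose
relative cells have dimension $n-2$. So there is no obstruction to extending over it a map
into an $(n-3)$-connected space, or a homotopy in an $(n-2)$-connected space. The maps and
homotopies can therefore be constructed by induction on $n$. $\Box$
\medskip

{\bf Notes.}
\begin{enumerate}
\item The diagonal filtration is described in \cite[\S\S4.3, 4.4, 4.8]{rob} as passing from
stage $n-1$ to stage $n$ by freely attaching copies of $\mcl{P}_k\times\Delta^{n-k}$ along
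their boundaries, for $2\le k\le n$. We take this description as its definition. (It
presupposes a model in which the decomposable simplices are exactly
$\del\mcl{P}_k\times\mcl{Q}_k$, where $\del\mcl{P}_k$ is the nerve of the non-empty trees.
The usual model of $\mcl{Q}$ does not have this property, which is one reason to allow any
$\mcl{U}$.) The boundary in question is the join of $\del\mcl{P}_k$ and $\del\Delta^{n-k}$.
Since $\del\mcl{P}_k$ is equivalent to a wedge of $(k-3)$-spheres \cite{rob-whi1}, the
diagonal filtration is a cell filtration.

\item The last fact is used nowhere else, and has a short proof. The space $\del\mcl{P}_k$
subdivides the simplicial complex whose simplices are the trees. In a tree let
$\{1\}=A_0\subset\dots\subset A_j$ be the edges containing~$1$. If some
$A_i\setminus A_{i-1}$ has more than one element, insert or delete the first such set. This
preserves the chain $(A_i)$, which depends monotonically on the tree, so it is an acyclic
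matching in the sense of discrete Morse theory \cite{forman}. The unmatched trees are the
$(k-1)!$ maximal chains, and these are simplices of dimension $k-3$.
\end{enumerate}

\section{Homological algebra of $\Ga$-modules and $\Theta$-modules}

\subsection{Modules and stable cohomotopy}

Let $\Ga$ be the category of finite based sets, and $\Theta$ its subcategory of
surjections. We write $S^+=S\sqcup\{0\}$ and $[k]=\{0,1,\dots,k\}$. A right (left) module
is a contravariant (covariant) functor to abelian groups. For a right module $L$ we
abbreviate $L(S^+)$ to $L(S)$. The right module $t$ assigns to a based set the group of
based maps from it to $\zed$.

The \emph{stable cohomotopy} $\pi^nL$ of a right $\Ga$-module is the $(n+r)$th cohomology
group of the cosimplicial group $L(S^r)$, for large~$r$. We use it in Pirashvili's form
\cite{pir}:
\begin{equation}\label{eq:pir}
\pi^nL\;\approx\;\Ext^n_\Ga(t,L)\,.
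\end{equation}
To recall the reason, $L(S^r)$ is obtained by applying $\Hom_\Ga(-,L)$ to the complex of
projectives $\zed\Ga(-,S^r)$. The value of this complex at $[k]$ is the chain complex of
$(S^r)^k$. Its homology below degree $2r$ therefore consists of the projective
$\zed\Ga(-,[0])$ in degree~$0$ and of $t$ in degree~$r$, which gives \eqref{eq:pir} for
$n<r$.

\subsection{Restriction to surjections}

For a functor $F$ from $\Ga$ to sets such that $F[0]$ is a point, put
$h_*F=\Tor^\Ga_*(t,\zed F)$. Write $\Ga_X$ for the functor $\Ga(X,-)$. The next lemma is a
form of Pirashvili's vanishing lemma.

\begin{lemma}\label{lem:add}
The projections induce an isomorphism $h_*(F\times G)\approx h_*F\oplus h_*G$.
\end{lemma}

{\it Proof.} Split off the value at $[0]$ to write $\zed F=\zed\oplus\tilde F$. The constant
module $\zed=\zed\Ga_{[0]}$ is projective, and $t\otimes_\Ga\zed=t[0]=0$. So we must show
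that $\Tor^\Ga_*(t,\tilde F\otimes\tilde G)=0$.

Since $\Ga_X\times\Ga_{X'}=\Ga_{X\vee X'}$, the module $\tilde\Ga_X\otimes\tilde\Ga_{X'}$
is projective. Its tensor product with $t$ is the kernel of
$t(X\vee X')\to t(X)\oplus t(X')$, which is zero. Now $\tilde F$ and $\tilde G$ vanish at
$[0]$, so they have resolutions by sums of modules $\tilde\Ga_X$. All values are free
abelian groups, so the tensor product of these resolutions is a projective resolution of
$\tilde F\otimes\tilde G$. It is annihilated by $t\otimes_\Ga-$. $\Box$

\begin{prop}\label{prop:theta}
For every right $\Ga$-module $L$, restriction is an isomorphism
$\Ext^*_\Ga(t,L)\approx\Ext^*_\Theta(t,L)$.
\end{prop}

{\it Proof.} Let $R(Y)$ be the set of based subsets of $Y$, made into a functor by taking
images. Union is a natural map $R\times R\to R$, and its composites with the diagonal and
with the two axes are all the identity. By Lemma~\ref{lem:add} it follows that $z=z+z$ for
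each $z\in h_*R$. Thus $h_*R=0$, and $h_*(\Ga_X\times R)\approx h_*\Ga_X$ by projection.

Let $R_X\subset\Ga_X\times R$ consist of the pairs $(u,A)$ with $\im u\subset A$. It is a
retract, by $(u,A)\mapsto(u,A\cup\im u)$, so $h_*R_X\to h_*\Ga_X$ is injective. The section
$u\mapsto(u,\im u)$ shows that it is also surjective.

Now take a resolution $P$ of $t$ by sums of modules $\zed\Ga(-,Y)$. Sorting maps by their
images gives an isomorphism of $\Theta$-modules
$$\zed\Ga(-,Y)\;\approx\;\bigoplus_{A\in R(Y)}\zed\Theta(-,A)\,.$$
So $P$ is also a projective resolution over $\Theta$. We have
$\Hom_\Theta(P,L)=\Hom_\Ga(P',L)$, where the induced complex $P'$ is obtained by replacing
each $\zed\Ga(-,Y)$ with $\bigoplus_A\zed\Ga(-,A)$. The value of this last module at $X$ is
$\zed R_X(Y)$, naturally in $Y$. Hence the counit $P'\to P$, evaluated at $X$, is
$$P\otimes_\Ga\zed R_X\lra P\otimes_\Ga\zed\Ga_X\,,$$
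which we have just shown to be a homology isomorphism. As $P'$ and $P$ are non-negative
complexes of projectives, the counit is a homotopy equivalence. Apply $\Hom_\Ga(-,L)$.
$\Box$

\subsection{Derivations and a resolution of $t$}

There are two collapsing maps
$$S^+\stackrel{\alpha}{\longleftarrow}(S\sqcup_sT)^+\stackrel{\beta}{\lra}T^+\,,$$
of which $\alpha$ sends $T$ to $s$, and $\beta$ sends $S\setminus\{s\}$ to~$0$. They are
surjective when $T$ is non-empty. A right $\Theta$-module $L$ becomes an operad of sets in
positive arities under
\begin{equation}\label{eq:leib}
a\circ_sb\;=\;\alpha^*a+\beta^*b\,.
\end{equation}
A right $\Ga$-module becomes an operad in all arities in the same way. We call an operad
map $\Tn{n}\to L$ a \emph{derivation}, and write $\Der(\Tn{n},L)$ for the group of these.
By freeness,
$$\Der(\Tn{n},L)=\Hom_\Theta(K_n,L)\,,\qquad K_n=\bigoplus_\gamma\zed\Theta(-,[k_\gamma])\,,$$
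where $\gamma$ runs over the basic generators of dimension $n$, and $k_\gamma$ is the arity
of~$\gamma$. The universal property makes $K$ a simplicial $\Theta$-module.

The group $K_n(S)$ has a basis of pairs $(\gamma,u)$, where $u\colon S^+\to[k_\gamma]$ is a
based surjection. A node $v$ of a simplex $x\in\Tn{n}_S$ determines such a pair
$(\gamma_v,u_v)$. Namely, there is a unique numbering of the inputs of $v$ for which its
label is a basic generator $\gamma_v$; the map $u_v$ sends the elements of the $i$th input
to $i$, and everything else to~$0$. By \eqref{eq:leib} the universal derivation is
\begin{equation}\label{eq:univ}
x\;\longmapsto\;\sum_v\,(\gamma_v,u_v)\,.
\end{equation}

Put $J=\zed\Theta(-,[1])$. Then $J(S)$ has a basis of symbols $[A]$, for the non-empty
subsets $A\subset S$. Sending $[A]$ to its characteristic function $\chi_A$ gives a
surjection $J\to t$, whose kernel we call~$I$. The formula
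$$x\;\longmapsto\;[S]-\sum_{s\in S}[\{s\}]\qquad(x\in\Tn{n}_S)$$
satisfies \eqref{eq:leib}, and so defines an augmentation $K\to I$.

\begin{prop}\label{prop:res}
The complex $\;\cdots\to K_1\to K_0\to J$ is a projective resolution of the
$\Theta$-module~$t$.
\end{prop}

{\it Proof.} We must show that $K(S)\to I(S)$ is a weak equivalence, the target being a
constant simplicial group. Both vanish if $S$ is empty, so suppose it is not. Let $\Tbar$
be $\mcl{T}$ with a point adjoined in arity one, regarded as a tree with one edge and no
nodes.

Let $\Me_n$ and $\Mn_n$ be the free abelian groups on the $n$-simplices $x$ of $\Tbar_S$
with, respectively, a marked edge $A$ and a marked node~$v$. A simplicial operator replaces
each node of $x$ by a tree, and retains the old edges. We let it keep a marked edge, and
send a marked node to the sum of the nodes which replace it. Consider the diagram of
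simplicial groups
$$\begin{array}{ccccccccc}
0&\lra&\Mn&\lra&\Me&\lra&\zed\Tbar_S\otimes t(S)&\lra&0\\[2pt]
&&\big\downarrow&&\big\downarrow&&\big\downarrow&&\\[2pt]
0&\lra&I(S)&\lra&J(S)&\lra&t(S)&\lra&0
\end{array}$$
in which the vertical maps forget $x$, and the upper maps are
$$(x,v)\mapsto(x,\text{output of }v)-\sum_{A\text{ input of }v}(x,A)\,,\qquad
(x,A)\mapsto x\otimes\chi_A\,.$$
The first of these is simplicial because the internal edges of a substituted tree cancel.

The upper row is exact. Indeed, for fixed $x$ the images of the nodes, together with the
twigs, form a basis of the free abelian group on the edges; the former map to zero, and the
twigs map to a basis of $t(S)$. Cutting at the marked edge gives
$$\Me\;=\;\bigoplus_{\emptyset\ne A\subset S}
\zed\bigl[\Tbar_{(S\setminus A)^+}\times\Tbar_A\bigr]\,.$$
All the spaces here are contractible, so the middle and right vertical maps are weak
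equivalences. Therefore so is $\Mn\to I(S)$.

This map factors through $\rho\colon\Mn\to K(S)$, $(x,v)\mapsto(\gamma_v,u_v)$, which is
simplicial by \eqref{eq:univ}. It remains to see that $\rho$ is a weak equivalence. Cutting
around the marked node identifies the pairs $(x,v)$ lying over $(\gamma,u)$ with the
$n$-simplices of the contractible space
$$\mcl{T}^u\;=\;\prod_{i=0}^{k_\gamma}\Tbar_{u^{-1}(i)}\,.$$
(The element $0$ of $u^{-1}(0)$ labels the twig to which the node is grafted.) Filter both
$\Mn$ and $K(S)$ by the depth of~$\gamma$. A proper face of a non-degenerate generator
involves only generators of smaller depth. So these are filtrations by simplicial
subgroups, and on the $m$th quotients $\rho$ is a direct sum of projections
$$\tilde\zed[\Delta^m/\del\Delta^m]\otimes\zed\mcl{T}^u\lra
\tilde\zed[\Delta^m/\del\Delta^m]\,,$$
one for each $(\gamma,u)$ with $\gamma$ non-degenerate of dimension~$m$. These are weak
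equivalences. By induction on $m$ and passage to the union, so is $\rho$. $\Box$
\medskip

Propositions \ref{prop:theta} and \ref{prop:res}, with \eqref{eq:pir}, prove the following.

\begin{thm}\label{thm:der}
For every right $\Ga$-module $L$, the complex
$$L[1]\lra\Der(\Tn{0},L)\lra\Der(\Tn{1},L)\lra\cdots\,,$$
with $L[1]$ in degree zero, has cohomology $\pi^*L$. $\Box$
\end{thm}

\section{Obstruction theory for operads}

\subsection{The $\Ga$-modules $\pi_j\mcl{C}$}

Let $\mcl{C}$ be a Kan operad. We recall the hypotheses of \cite{rob}.

\begin{defi}
An \emph{h-monoid} in $\mcl{C}$ consists of vertices $\mu\in\mcl{C}_2$ and
$\eta\in\mcl{C}_0$, such that $\mu$ is associative and commutative in $\pi_0\mcl{C}$, and
composition on either side with $\mu\circ_2\eta$ is always homotopic to the identity. It is
a \emph{loop} h-monoid if the $\mcl{C}_k$ are homotopy equivalent to loop spaces, and the
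compositions with $\mu$ and $\eta$ are homotopic to loop maps.
\end{defi}

Fix a loop h-monoid. The iterated products of $\mu$ and $\eta$ define a map from the
commutative operad to $\pi_0\mcl{C}$. So they single out one component $\mcl{C}^\mu_S$ of
each $\mcl{C}_S$, and these components form a suboperad. They are simple spaces, which is
all that we use of the loop condition. Thus for $j\ge1$ the abelian group
$\pi_j\mcl{C}(S)=\pi_j(\mcl{C}^\mu_S)$ is the set of free homotopy classes of maps from the
$j$-sphere.

\begin{lemma}\label{lem:gamma}
The groups $\pi_j\mcl{C}(S)$ form a right $\Ga$-module, and the composition induced by that
of $\mcl{C}$ is given by \eqref{eq:leib}.
\end{lemma}

{\it Proof.} Let $m_A$ denote any vertex of $\mcl{C}^\mu_A$. For a based map
$u\colon S^+\to T^+$ define $u^*\colon\mcl{C}^\mu_T\to\mcl{C}^\mu_S$ as follows: compose
with $m_{u^{-1}(i)}$ at each input $i\in T$, and insert the result into the input $0$ of
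$m_{u^{-1}(0)}$. The homotopy class of $u^*$ is independent of the choices. Composites of
vertices $m_A$ are again such vertices, so associativity gives $(u'u)^*\simeq u^*u'^*$. The
homotopy unit gives $1^*\simeq1$.

On homotopy groups, $\circ_s$ is the sum of its restrictions $-\circ_sm_T$ and
$m_S\circ_s-$ to the two factors. Up to homotopy units these are $\alpha^*$ and $\beta^*$.
$\Box$
\medskip

This is the module structure of \cite[\S4.1]{rob}, which is specified there by the same
compositions on generators of $\Ga$.

\subsection{Stages and the cosimplicial tower}

Let $\mcl{U}$ be any operad with a cell filtration. An \emph{$E_\infty$ structure} on
$(\mcl{C},\mu)$ is an operad map $\mcl{U}\to\mcl{C}$ taking $\sigma$ to~$\mu$. An
\emph{$n$-stage} is such a map defined on $\mcl{U}^{(n)}$. We denote the spaces of these by
$\mcl{E}_\infty(\mcl{C},\mu)$ and $\St^n$. Free attachment of cells makes
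$$\cdots\lra\St^3\lra\St^2\lra\St^1=*$$
a tower of Kan fibrations with limit $\mcl{E}_\infty(\mcl{C},\mu)$. By
Lemma~\ref{lem:compare} the homotopy type of the limit is independent of $\mcl{U}$.

For the rest of this subsection take $\mcl{U}=\mcl{T}$, filtered by skeleta. Each
$\mcl{T}_S$ with $|S|\ge2$ is connected and contains an iterated composite of $\sigma$, so
every structure takes values in $\mcl{C}^\mu$. Define cosimplicial spaces
$\bY\subset\bX$ by letting $\bX^n$ be the space of operad maps $\Tn{n}\to\mcl{C}^\mu$, and
$\bY^n$ the subspace of maps taking (the degeneracy of) $\sigma$ to~$\mu$.

The space $\bX^n$ is a product of spaces $\mcl{C}^\mu_k$, one for each basic generator, and
$\bY^n$ omits the factor for $\sigma$. Both are connected and simple. The matching maps are
the projections onto the factors belonging to degenerate generators, so $\bX$ and $\bY$ are
fibrant. Let $N^m$ be the product of the other factors in degree~$m$. Lifting from
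$\Tot_{m-1}$ to $\Tot_m$ means extending a given map $\del\Delta^m\to N^m$ over $\Delta^m$,
and this is just what is needed to extend an operad map from $\sk_{m-1}\mcl{T}$ to
$\sk_m\mcl{T}$. Thus
\begin{equation}\label{eq:tot}
\Tot\bX=\Map(\mcl{T},\mcl{C}^\mu)\,,\qquad
\Tot\bY=\mcl{E}_\infty(\mcl{C},\mu)\,,\qquad\Tot_{n-2}\bY=\St^n\,.
\end{equation}

\begin{lemma}\label{lem:coho}
Let $j\ge1$ and $L=\pi_j\mcl{C}$. Then
$$\pi^s\pi_j\bX\approx\pi^{s+1}L\quad(s\ge1)\,,\qquad
\pi^s\pi_j\bY\approx\pi^{s+1}L\quad(s\ge2)\,,$$
and $\pi^0\pi_j\bY=0$. There is a complex $\,0\to L[1]\to L[2]\to\pi^1\pi_j\bY\to0\,$ whose
cohomology groups are $\pi^0L$, $\pi^1L$ and $\pi^2L$.
\end{lemma}

{\it Proof.} A map from the $j$-sphere to $\bX^n$ gives, by evaluation, an operad map
$\Tn{n}\to L$. By Lemma~\ref{lem:gamma} this defines a cosimplicial homomorphism
$\pi_j\bX^n\to\Der(\Tn{n},L)$. It is bijective, both sides being the product of the groups
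$L[k_\gamma]$. So Theorem~\ref{thm:der} gives the formula for $\bX$, and shows that
$L[1]\to\pi^0\pi_j\bX$ has kernel $\pi^0L$ and cokernel $\pi^1L$.

Evaluation at $\sigma$ maps $\pi_j\bX$ onto the constant cosimplicial group $L[2]$, with
kernel $\pi_j\bY$. Hence $\pi^s\pi_j\bY\approx\pi^s\pi_j\bX$ for $s\ge2$, and
$$0\to\pi^0\pi_j\bY\to\pi^0\pi_j\bX\to L[2]\to\pi^1\pi_j\bY\to\pi^2L\to0$$
is exact. An element of $\pi^0\pi_j\bX$ is a derivation which is constant on the vertices
of each $\mcl{T}_S$, so it is determined by its value at~$\sigma$. Therefore
$\pi^0\pi_j\bY=0$, and the last assertion follows. $\Box$
\medskip

We need the following standard facts about fibrant cosimplicial spaces whose terms are
connected and simple.

\begin{prop}\label{prop:bous}
\emph{(Bousfield--Kan \cite[Ch.~X]{bous-kan}; Bousfield \cite[\S\S2, 5]{bous}.)} Let $\bW$
be $\bX$ or $\bY$, and let $m\ge1$.
\begin{enumerate}
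\item The spectral sequence of the tower $\{\Tot_s\bW\}$, based at any vertex of
$\Tot\bW$, has $E_2^{s,j}\approx\pi^s\pi_j\bW$ for $j\ge s\ge0$.
\item A vertex of $\Tot_m\bW$ determines a class in $\pi^{m+1}\pi_m\bW$, which vanishes if
and only if the image of the vertex in $\Tot_{m-1}\bW$ lifts to $\Tot_{m+1}\bW$.
\item Suppose $\pi^m\pi_m\bW=0$. If two vertices of $\Tot_{m+1}\bW$ have homotopic images
in $\Tot_{m-1}\bW$, then they have homotopic images in $\Tot_m\bW$.
\end{enumerate}
\end{prop}

{\it Proof.} We quote (1), and recall the classical argument for the other parts. The
groups $\pi_jN^*$ form the normalized complex of $\pi_j\bW$; let $\delta$ be its
differential. A vertex $b$ of $\Tot_m$ gives a map $\del\Delta^{m+1}\to N^{m+1}$, whose
class $c(b)$ vanishes exactly when $b$ lifts. It is a cocycle, by the homotopy addition
theorem applied to the map $\sk_m\Delta^{m+2}\to\bW^{m+2}$ given by~$b$. The vertices $b'$
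having the same image as $b$ in $\Tot_{m-1}$ are classified, up to homotopy in the fibre,
by arbitrary difference classes $d(b,b')\in\pi_mN^m$. Summing over the faces of
$\Delta^{m+1}$ gives $c(b')-c(b)=\delta d(b,b')$. This proves (2).

In (3), path lifting allows us to assume that the images $b,b'$ in $\Tot_m$ agree in
$\Tot_{m-1}$. Both lift, so $d(b,b')$ is a cocycle, and hence equals $\delta e$ for some
$e\in\pi_mN^{m-1}$. Regard $e$ as a loop in the fibre of $\Tot_{m-1}\to\Tot_{m-2}$ (in
$\Tot_0$, if $m=1$), and lift it to a path from $b$ to a vertex $b''$. Homotopy addition on
the boundary of $\Delta^m\times\Delta^1$ gives $d(b,b'')=\pm\delta e$. For one of the two
orientations of the loop, $b''$ is therefore homotopic to~$b'$. $\Box$

\subsection{The $E_2$ term of the spectral sequence}\label{sec:e2}

Return to a general $\mcl{U}$. Given an $E_\infty$ structure $\phi$ as basepoint, write
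$\St^a_b$ for the fibre of $\St^a\to\St^b$, where $\St^b=*$ for $b\le1$. The homotopy
spectral sequence of the tower \cite[Ch.~IX]{bous-kan} is defined for $q\ge p$ by
\begin{equation}\label{eq:er}
E_r^{p,q}\;=\;\im\bigl(\pi_{q-p}\St^{p+r-1}_{p-1}\lra\pi_{q-p}\St^p_{p-r}\bigr)\,.
\end{equation}
It has differentials $d_r\colon E_r^{p,q}\to E_r^{p+r,q+r-1}$, and is fringed along $q=p$.

\begin{thm}\label{thm:e2}
Let $\mcl{C}$ be a Kan operad with a loop h-monoid. From $E_2$ onwards the spectral
sequence
$$E_2^{p,q}\;\Longrightarrow\;\pi_{q-p}\,\mcl{E}_\infty(\mcl{C},\mu)$$
is independent of the operad $\mcl{U}$ and its cell filtration, and
$$E_2^{p,q}\;\approx\;\pi^{p-1}\pi_{q-2}\,\mcl{C}\qquad(q\ge p\ge4)\,.$$
The terms with $p\le2$ are trivial. For $q\ge3$ and $L=\pi_{q-2}\,\mcl{C}$, the remaining
groups $\pi^0L$, $\pi^1L$ and $\pi^2L$ are the cohomology of a complex
$$0\lra L[1]\lra L[2]\lra E_2^{3,q}\lra0\,.$$
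\end{thm}

{\it Proof.} For $\mcl{T}$ with its skeleta, \eqref{eq:tot} and
Proposition~\ref{prop:bous}(1) give $E_2^{p,q}\approx\pi^{p-2}\pi_{q-2}\bY$. All the
formulae now follow from Lemma~\ref{lem:coho} and the connectedness of $\bY^0$.

For general $\mcl{U}$, the maps $f$ and $g$ of Lemma~\ref{lem:compare} induce maps of
towers. Let $H$ be the homotopy between $fg$ and the identity. For $r\ge2$, composition
with $H_\tau$ maps $\St^{p+r-1}_{p-1}$, based at $\phi$, into $\St^p_{p-r}$, based at
$\phi H_\tau$. So by \eqref{eq:er} the map which $fg$ induces on $E_r$ is change of
basepoint along the path $\phi H$, and is bijective. The same holds for $gf$, and at every
basepoint. Hence $f$ induces an isomorphism from $E_2$ onwards. $\Box$

\subsection{Convergence}\label{sec:conv}

As in \cite{rob}, the arrow in Theorem~\ref{thm:e2} names the abutment, and \emph{complete
convergence} is a further condition. It holds if and only if $\lim^1_rE_r^{p,q}$ vanishes
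for all $q>p$ \cite[Ch.~VI, Lemma~2.20]{goe-jar}. It includes the triviality of
$\lim^1_n\pi_1\St^n$. By the Milnor sequence it thus implies that a structure having the
same image as $\phi$ in every $\pi_0\St^n$ lies in the component of~$\phi$.

\begin{cor}
If the groups $\pi_j\mcl{C}_k$ are all finite, the spectral sequence converges completely.
\end{cor}

{\it Proof.} Each $\pi^nL$ is a subquotient of a value of $L$. So the $E_2$ terms are
finite, and the Mittag-Leffler condition holds. $\Box$

\subsection{Existence and uniqueness}\label{sec:fringe}

\begin{thm}\label{thm:obst}
Let $\mcl{C}$ be a Kan operad with a loop h-monoid $(\mu,\eta)$, and let stages be defined
by any cell filtration.
\begin{enumerate}
\item For $n\ge3$, each $n$-stage determines a class in $\pi^n\pi_{n-2}\,\mcl{C}$. This
class is zero precisely when its restriction to an $(n-1)$-stage can be extended to an
$(n+1)$-stage.
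\item If $\pi^n\pi_{n-2}\,\mcl{C}=0$ for every $n\ge3$, then $(\mcl{C},\mu)$ has an
$E_\infty$ structure.
\item Suppose also that $\pi^n\pi_{n-1}\,\mcl{C}=0$ for every $n\ge2$. Then any two
$E_\infty$ structures have homotopic $n$-stages for all~$n$. If the spectral sequence based
at one of them converges completely, the structures themselves are homotopic.
\end{enumerate}
The homotopies in \emph{(3)} are through operad maps. They can be chosen to keep $\mu$
fixed if $E_2^{3,3}$ is trivial.
\end{thm}

{\it Proof.} We first treat $\mcl{T}$ with its skeleta.

(1) Apply Proposition~\ref{prop:bous}(2) to $\bY$ with $m=n-2$. By Lemma~\ref{lem:coho} the
class lies in $\pi^{n-1}\pi_{n-2}\bY\approx\pi^n\pi_{n-2}\,\mcl{C}$.

(2) A $3$-stage $\phi_3$ exists because $N^0$ and $N^1$ are connected. By (1) we can choose
successive stages such that $\phi_{n+1}$ agrees with $\phi_n$ on $\mcl{T}^{(n-1)}$. They
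converge to a structure.

(3) Let $\phi$ and $\psi$ be structures. We claim that
\begin{itemize}
\item[$(*)$] $\psi$ is homotopic to a structure $\psi'$ which has the same image as $\phi$
in every $\pi_0\St^n$.
\end{itemize}
The space $\Tot_0\bX$ is connected, and $\pi^1\pi_1\bX\approx\pi^2\pi_1\mcl{C}=0$. By
Proposition~\ref{prop:bous}(3) the images of $\psi$ and $\phi$ in $\Tot_1\bX$ are joined by
a path. Lifting it to $\Tot\bX$, we deform $\psi$ to a map $\psi'$ with the same $3$-stage
as~$\phi$. In particular $\psi'$ lies in $\Tot\bY$. Since
$\pi^m\pi_m\bY\approx\pi^{m+1}\pi_m\mcl{C}=0$ for $m\ge2$, repeated use of
Proposition~\ref{prop:bous}(3) proves~$(*)$. If $E_2^{3,3}\approx\pi^1\pi_1\bY$ is trivial,
the first step can also be made in $\bY$, and we may take $\psi'=\psi$. Both statements in
(3) follow from $(*)$, the second by \S\ref{sec:conv}.

Now let $\mcl{U}$ be general, with $f$, $g$ and $H$ as before. To an $n$-stage $\phi$ for
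$\mcl{U}$ assign the class of $\phi f$. If $\phi|\mcl{U}^{(n-1)}$ extends to an
$(n+1)$-stage, composition with $f$ shows that the class vanishes. Conversely, if it
vanishes then $\phi f|\mcl{T}^{(n-1)}$ extends, and hence so does
$\phi fg|\mcl{U}^{(n-1)}$. The homotopy $\phi H$ is defined on $\mcl{U}^{(n-1)}$, and joins
this last stage to $\phi|\mcl{U}^{(n-1)}$. As $\St^{n+1}\to\St^{n-1}$ is a fibration,
$\phi|\mcl{U}^{(n-1)}$ extends too. This proves (1). For (2), compose with~$g$. For (3),
apply $(*)$ to $\phi f$ and $\psi f$ and then compose with~$g$. Since $fg\simeq1$ by a
homotopy fixing $\sigma$, this gives $(*)$ for $\phi$ and $\psi$. $\Box$

\subsection{An example in low filtration}\label{sec:example}

Let $L(Y)=\Hom\bigl((\tilde\Ga_{[1]}\otimes\tilde\Ga_{[1]})(Y),\rat\bigr)$, the group of
based functions $Y\wedge Y\to\rat$. We saw in Lemma~\ref{lem:add} that
$\tilde\Ga_{[1]}\otimes\tilde\Ga_{[1]}$ is projective and is annihilated by
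$t\otimes_\Ga-$. So $L$ is injective and $\Hom_\Ga(t,L)=0$. Thus $\pi^*L=0$.

Let $\mcl{C}_S$ be the nerve of the group $L(S)$, with composition \eqref{eq:leib}. The
unique vertices $\mu$ and $\eta$ form a loop h-monoid, with $\pi_1\mcl{C}=L$ and no higher
homotopy. All the groups $\pi^n\pi_j\mcl{C}$ therefore vanish. However $L[1]=\rat$ and
$L[2]=\rat^4$, so Lemma~\ref{lem:coho} gives $\pi^1\pi_1\bY\approx\rat^3$. As $\bY$ is the
nerve of a cosimplicial abelian group,
$$\pi_0\,\mcl{E}_\infty(\mcl{C},\mu)\;\approx\;E_2^{3,3}\;\approx\;\rat^3\,.$$
So the formula for $E_2^{p,q}$ cannot be extended to $p=3$. The structures in this example
are all homotopic as operad maps, but not by homotopies which fix~$\mu$.

\subsection{Application: ring spectra}

Let $V$ be a cofibrant and fibrant symmetric spectrum which is a commutative monoid in the
homotopy category. Its product and unit form a loop h-monoid in the operad
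$\mcl{C}_k=\Map(V^{\wedge k},V)$, and $\pi_j\mcl{C}=V^{-j}(V^{\wedge*})$.
Theorem~\ref{thm:obst} therefore gives the following form of \cite[Theorem~6]{rob}.

\begin{cor}
The obstructions to refining the product of $V$ to an $E_\infty$ structure lie in
$\pi^n\bigl(V^{2-n}(V^{\wedge*})\bigr)$ for $n\ge3$. If these groups vanish, and so do
$\pi^n\bigl(V^{1-n}(V^{\wedge*})\bigr)$ for $n\ge2$, then a structure exists and each of
its finite stages is unique up to homotopy. Under complete convergence the structure itself
is unique up to homotopy. $\Box$
\end{cor}

\begin{thebibliography}{RW02}

\bibitem[BD04]{bei-dri} A.~Beilinson and V.~Drinfeld, \emph{Chiral algebras}, Amer. Math.
Soc. Colloq. Publ. 51, 2004.

\bibitem[BK72]{bous-kan} A.~K. Bousfield and D.~M. Kan, \emph{Homotopy limits, completions
and localizations}, Lecture Notes in Math. 304, Springer, 1972.

\bibitem[Bou89]{bous} A.~K. Bousfield, \emph{Homotopy spectral sequences and obstructions},
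Israel J. Math. 66 (1989), 54--104.

\bibitem[For98]{forman} R.~Forman, \emph{Morse theory for cell complexes}, Adv. Math. 134
(1998), 90--145.

\bibitem[GJ99]{goe-jar} P.~G. Goerss and J.~F. Jardine, \emph{Simplicial homotopy theory},
Progress in Math. 174, Birkh\"auser, 1999.

\bibitem[HH26]{har-hoa} Y.~Harpaz and T.~Hoang, \emph{Deformation theory and cotangent
complex of dg operads}, arXiv:2602.07353.

\bibitem[Hoa20]{hoang} T.~Hoang, \emph{Quillen cohomology of enriched operads},
arXiv:2005.01198.

\bibitem[Pir00]{pir} T.~Pirashvili, \emph{Hodge decomposition for higher order Hochschild
homology}, Ann. Sci. \'Ecole Norm. Sup. (4) 33 (2000), 151--179.

\bibitem[PR00]{pir-richt} T.~Pirashvili and B.~Richter, \emph{Robinson--Whitehouse complex
and stable homotopy}, Topology 39 (2000), 525--530.

\bibitem[Rez96]{rezk} C.~Rezk, \emph{Spaces of algebra structures and cohomology of
operads}, Ph.D. thesis, MIT, 1996.

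\bibitem[Rob03]{rob:inv} A.~Robinson, \emph{Gamma homology, Lie representations and
$E_\infty$ multiplications}, Invent. Math. 152 (2003), 331--348.

\bibitem[Rob13]{rob} A.~Robinson, \emph{$E_\infty$ obstruction theory}, arXiv:1301.1572
(version of January 2013).

\bibitem[RW96]{rob-whi1} A.~Robinson and S.~Whitehouse, \emph{The tree representation of
$\Sigma_{n+1}$}, J. Pure Appl. Algebra 111 (1996), 245--253.

\bibitem[RW02]{rob-whi2} A.~Robinson and S.~Whitehouse, \emph{Operads and $\Gamma$-homology
of commutative rings}, Math. Proc. Cambridge Philos. Soc. 132 (2002), 197--234.

\end{thebibliography}

\end{document}
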